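\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\providecommand{\abs}[1]{\lvert#1\rvert}
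\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Stokes systems with measurable viscosity]{Prescribing the Green function for the Stokes system with measurable viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J08, 35R05, 35R30, 76D07}
\keywords{Stokes system; Green function; measurable viscosity; Cauchy data; inverse boundary value problem}

\begin{abstract}
Let $G$ be the Green function of the stationary Stokes system in a Lipschitz domain of $\bR^n$, $n\ge2$, with a measurable scalar viscosity that lies between two positive constants.
We determine exactly which kernels of finite rank occur as the restriction of $G$ to a product of two disjoint balls of unit viscosity.
The only constraints are the equation, the higher integrability of the gradient, and a bound by $1/2$ on an energy norm.
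In particular, $G$ can vanish on an open set.
We also construct a viscosity for which every solution is a rigid motion in a given ball.
Hence the Cauchy data do not determine a bounded measurable viscosity, even in the plane.
Both results rest on a realization theorem: finitely many Cauchy data with integrability exponent above $2$ come from a scalar viscosity as soon as they are reciprocal and dissipate energy.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the stationary Stokes system with a variable viscosity,
\begin{equation}\label{eq:stokes}
\left\{
\begin{aligned}
-\dv(\mu\, e(u))+Dp=f\quad&\text{in }\Omega,\\
\dv u=0\quad&\text{in }\Omega,\\
u=0\quad&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $\Omega\subset\bR^n$, $n\ge2$, is a bounded Lipschitz domain, and $e(u)$ is the symmetric part of $Du$.
By a \emph{viscosity} we always mean a measurable scalar function such that
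\begin{equation}\label{eq:K}
K^{-1}\le\mu\le K
\end{equation}
for some constant $K$.
On divergence-free fields, the operator in \eqref{eq:stokes} agrees with the one given by the quadratic form $\mu\abs{\xi^{\rm sym}}^2-(2K)^{-1}\tr(\xi^2)$.
Thus \eqref{eq:stokes} is a Stokes system with strongly elliptic measurable coefficients, as studied by Choi--Lee \cite{CL}.

The first question we address is what the Green function $G(x,y)$ of \eqref{eq:stokes} can look like away from the pole when only \eqref{eq:K} is known.
We fix two disjoint balls $B_1$ and $B_2$ in which $\mu=1$, and ask which kernels
\[
H(x,y)=\sum_{k=1}^m a_k(x)\otimes b_k(y)
\]
are equal to $G$ on $B_1\times B_2$ for some choice of $\mu$ outside the balls.
Theorem \ref{thm:green} gives a complete answer.
The fields $a_k$ and $b_k$ must solve the Stokes system and belong to $W^{1,q}$ for some $q>2$, and the operator that $H$ induces on strains must have norm less than $1/2$.
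There is no other condition.
For example, one can have
\[
G(x,y)=0\quad\text{for all }x\in B_1,\ y\in B_2.
\]

For scalar equations with measurable coefficients, Littman--Stampacchia--Weinberger \cite{LSW} and Gr\"uter--Widman \cite{GW} showed that the Green function is locally comparable to that of the Laplacian.
Bebendorf--Hackbusch \cite{BH} showed that it is well approximated off the diagonal by kernels of finite rank.
For the Stokes system in dimension $n\ge3$, Choi--Lee \cite{CL} constructed the Green function and bounded it from above, assuming an interior H\"older estimate for solutions.
See Choi--Yang \cite{CY} and Choi--Dong--Kim \cite{CDK} for other domains and boundary conditions.
In the plane, Choi--Kim \cite{CK} needed no assumption beyond measurability.
Theorem \ref{thm:green} shows that these upper bounds have no counterpart from below for measurable viscosities.

The second question is whether the velocities and tractions of all solutions on $\partial\Omega$ determine $\mu$.
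For sufficiently smooth viscosities, uniqueness theorems were proved by Heck--Li--Wang \cite{HLW} when $n=3$, and by Imanuvilov--Yamamoto \cite{IY} and Lai--Uhlmann--Wang \cite{LUW} when $n=2$.
For the conductivity equation with a bounded measurable coefficient, Astala--P\"aiv\"arinta \cite{AP} proved uniqueness in the plane.
A recent preprint of OpenAI \cite{OA} gives a counterexample for that equation when $n=3$, which Chen--Jiang--Liu--Tao \cite{CJLT} extended to $n\ge3$.
The construction in \cite{OA} uses the substitution $\gamma\mapsto\rho^2\gamma$, which is particular to the conductivity equation.
We prove in Theorem \ref{thm:shield} that uniqueness fails for the Stokes system in every dimension $n\ge2$, and that the viscosity can be changed at will in a whole ball.
In particular, the theorem of Astala and P\"aiv\"arinta does not extend to the Stokes system.

The main tool is Theorem \ref{thm:cube}.
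It realizes any finite number of Cauchy data on a cube exactly, with a constant $K$ that depends only on their number and on a reverse H\"older inequality.
Two earlier results are closest to it.
Camar-Eddine--Seppecher \cite{CS} showed that every nonnegative lower semicontinuous quadratic energy that vanishes on rigid motions is a limit of three-dimensional elastic energies, with no bound on the contrast.
In \cite{OA}, two solutions of an anisotropic conductivity equation in $\bR^3$ are replaced, under a rank condition, by solutions of a scalar one with the same Cauchy data.

Our proof begins with an approximate realization by a truss.
This follows the idea of \cite{CS} and of the network constructions of Milton--Seppecher \cite{MS} and Guevara Vasquez--Milton--Onofrei \cite{GMO}.
The error is measured by the functional of Kohn--Vogelius \cite{KV}.
The new step removes the error without letting the contrast grow.
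We push the error into a thin layer of small cubes and send extra energy into each of them.
The data on the small cubes then satisfy the original hypothesis with a universal constant, and the step can be repeated.

The paper is arranged as follows.
Section \ref{sec:main} contains the notation and the main theorems, and Section \ref{sec:aux} collects the basic tools.
In Section \ref{sec:proofs} we derive the main theorems from Theorem \ref{thm:cube}, which is proved independently in Section \ref{sec:cube}.
Two technical lemmas are deferred to the Appendix.

\section{Main results}\label{sec:main}
Throughout, $n\ge2$, Lipschitz domains are bounded and connected, and balls and cubes are open.
We write $\bS$ for the symmetric $n\times n$ matrices, $\sigma:\tau$ for their inner product, and $\sigma^\circ=\sigma-\frac1n(\tr\sigma)I$.
The space of rigid motions, that is, of fields with $e(u)=0$, is denoted by $\cR$, and $d=\dim\cR$.
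For a Lipschitz domain $U$, let $V(U)$ and $V_0(U)$ be the spaces of divergence-free fields in $W^{1,2}(U)^n$ and in $W^{1,2}_0(U)^n$.

\begin{definition}
A \emph{state} in $U$ is a pair $X=(u,\sigma)\in W^{1,2}(U)^n\times L^2(U;\bS)$ with $\dv u=0$ and $\dv\sigma=0$.
\begin{enumerate}[a)]
\item $X$ is a \emph{$\mu$-flow} if $\sigma^\circ=\mu\,e(u)$. In this case we also call $u$ a $\mu$-flow.
\item $X$ is \emph{trivial} if $u\in\cR$ and $\sigma$ is a constant multiple of $I$.
\item $X$ is \emph{null} if its extension by zero is a state in $\bR^n$. Two states have the \emph{same Cauchy data} if their difference is null.
\item A viscosity $\mu$ in $U$ \emph{realizes} a linear space $\cX$ of states if every $X\in\cX$ has the same Cauchy data as some $\mu$-flow.
\end{enumerate}
\end{definition}

Thus a $\mu$-flow is a weak solution of the first two equations in \eqref{eq:stokes} with $f=0$, together with its stress $\sigma=\mu\,e(u)-pI$.
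The Cauchy data are the velocity $u$ and the traction $\sigma\nu$ on $\partial U$.
A trivial state is a $\mu$-flow for every $\mu$.
The flow in d) is unique, so it depends linearly on $X$.

For states $X=(u,\sigma)$ and $X'=(u',\sigma')$ we put
\[
\abs X=\big(\abs{e(u)}^2+\abs{\sigma^\circ}^2\big)^{1/2},\qquad M_U(X,X')=\int_U\sigma:e(u')\,dx,
\]
and we write $\norm X_{L^q(U)}$ for the $L^q$-norm of $\abs X$.
The \emph{work} $M_U(X,X')$ depends only on the Cauchy data of $X$ and $X'$.
It vanishes if either state is trivial.

\begin{definition}[Green function]
For $f\in L^2(\Omega)^n$, let $\cG f\in V_0(\Omega)$ be the velocity that solves \eqref{eq:stokes}.
The \emph{Green function} $G$ is the distribution kernel of the self-adjoint operator $\cG$.
\end{definition}

In particular, $G=H$ on $B_1\times B_2$ means that $\cG f(x)=\int H(x,y)f(y)\,dy$ in $B_1$ whenever $f$ vanishes outside $B_2$.
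The Green functions constructed in \cite{CK,CL} agree with $G$, by their representation formulas.

\subsection{Characterization of the Green function}
If $H=\sum_k a_k\otimes b_k$ is a finite sum with $a_k\in W^{1,2}(B_1)^n$ and $b_k\in W^{1,2}(B_2)^n$, we set
\begin{equation}\label{eq:normH}
\norm H=\sup\sum_k\int_{B_1}e(a_k):S_1\,dx\int_{B_2}e(b_k):S_2\,dy,
\end{equation}
where $S_i$ ranges over the unit sphere of $L^2(B_i;\bS)$.

\begin{theorem}\label{thm:green}
Let $\Omega\subset\bR^n$ be a Lipschitz domain, and let $B_1,B_2\Subset\Omega$ be balls with disjoint closures.
Let $H(x,y)=\sum_{k=1}^ma_k(x)\otimes b_k(y)$, $m\ge0$, where $\{a_k\}\subset L^2(B_1)^n$ and $\{b_k\}\subset L^2(B_2)^n$ are linearly independent families.
The following are equivalent.
\begin{enumerate}[(a)]
\item There is a viscosity in $\Omega$, equal to $1$ in $B_1\cup B_2$, whose Green function satisfies $G=H$ on $B_1\times B_2$.
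\item For some $q>2$, the fields $a_k$ and $b_k$ are $1$-flows in $W^{1,q}(B_1)^n$ and $W^{1,q}(B_2)^n$, respectively, and $\norm H<1/2$.
\end{enumerate}
\end{theorem}

Constant fields are $1$-flows without strain, so we have the following consequence.

\begin{corollary}
For every constant $n\times n$ matrix $H$, and in particular for $H=0$, there is a viscosity in $\Omega$ such that $G(x,y)=H$ on $B_1\times B_2$.
\end{corollary}

Theorem \ref{thm:green} is deduced from the next two results.
The first says that reciprocity and positive dissipation are the only restrictions on finitely many boundary measurements.

\begin{theorem}\label{thm:real}
Let $U$ be a Lipschitz domain and $q>2$.
Let $\cX$ be a finite-dimensional space of states in $U$ with $\norm X_{L^q(U)}<\infty$ for all $X\in\cX$.
Then $\cX$ is realized by a viscosity if and only if $M_U$ is symmetric on $\cX$ and $M_U(X,X)>0$ for every $X\in\cX$ that does not have the Cauchy data of a trivial state.
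\end{theorem}

\begin{theorem}\label{thm:finite}
In every Lipschitz domain $U$ there is a viscosity $\mu$, satisfying \eqref{eq:K} with $K=K(n)$, that has the following property.
For each open set $U'\Subset U$, the restrictions to $U'$ of all $\mu$-flows in $U$ form a finite-dimensional space.
\end{theorem}

\begin{remark}\label{rem:shell}
Let $W\Subset W'$ be concentric balls.
Suppose that $\mu$ is given by Theorem \ref{thm:finite} in the shell $W'\setminus\overline W$, and is any viscosity in $W$.
A velocity of a $\mu$-flow in $W'$ that vanishes near the middle sphere of the shell vanishes in $W$, by uniqueness for the Dirichlet problem.
Hence the restrictions to $W$ of the $\mu$-flows in $W'$ form a finite-dimensional space.
So every viscosity in $\Omega$ can be changed on a set of arbitrarily small measure so that $G$ has finite rank on $B_1\times B_2$.
\end{remark}

\subsection{Nonuniqueness of the viscosity}

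\begin{theorem}\label{thm:shield}
Let $B\Subset B'\Subset\Omega$ be concentric balls in a Lipschitz domain $\Omega\subset\bR^n$, $n\ge2$.
There is a viscosity $\mu$ in $\Omega$, equal to $1$ outside $B'$, such that every $\mu$-flow in $\Omega$ is a rigid motion in $B$.
Every viscosity that agrees with $\mu$ outside $B$ has exactly the same flows in $\Omega$ as $\mu$, and hence the same set of Cauchy data on $\partial\Omega$.
\end{theorem}

\begin{remark}
The bounds on our viscosities come from a compactness argument and are not explicit.
We do not claim that these viscosities are continuous, or that they satisfy the H\"older condition of \cite{CL} when $n\ge3$.
Nor do we claim that the Cauchy data in Theorem \ref{thm:shield} are those of a constant viscosity.
Kernels of infinite rank are not covered by Theorem \ref{thm:green}.
\end{remark}

\section{Some auxiliary results}\label{sec:aux}

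\subsection{Extension and cut-off of states}
We use the following known facts.
Here $U$ is a Lipschitz domain, $1<q<\infty$, and $q'=q/(q-1)$.
For (S1) and (S4) see \cite[Chapters III and IV]{Ga}, for (S2) see \cite{DRS}, and for (S3) see \cite{GM}.
\begin{enumerate}[(S1)]
\item On functions of mean zero, the divergence has a linear right inverse $\cB_U$. It is bounded from $L^q$ to $W^{1,q}_0$ and from $W^{1,q}_0$ to $W^{2,q}_0$, and it preserves $C_0^\infty$.
If $\tau\in L^2(U;\bS)$ and $\int_U\tau:e(v)=0$ for all $v\in V_0(U)$, then $\dv(\tau-pI)=0$ for a unique $p\in L^2(U)$ of mean zero.
\item If $e(v)\in L^q(U)$, then $\norm{v-\rho}_{W^{1,q}}\le C\norm{e(v)}_{L^q}$ for some $\rho\in\cR$.
If $Dp\in W^{-1,q}(U)$, then $\norm{p-c}_{L^q}\le C\norm{Dp}_{W^{-1,q}}$ for some $c\in\bR$.
\item Every $\mu$-flow belongs to $W^{1,q_0}_{\rm loc}$ for some $q_0=q_0(n,K)>2$.
\item If $q>2$ and $w\in V(B_h)$ solves $\dv(e(w)-R-pI)=0$ in a ball $B_h$ of radius $h$, then
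\[
\norm{e(w)}_{L^q(B_{h/2})}\le C\big(h^{n/q-n/2}\norm{e(w)}_{L^2(B_h)}+\norm R_{L^q(B_h)}\big).
\]
\end{enumerate}

By (S2) and the Hahn--Banach theorem, a bounded functional $\ell$ on $W^{1,q'}(U)^n$ that vanishes on $\cR$ has the form
\begin{equation}\label{eq:HB}
\ell(v)=\int_U\tau:e(v)\,dx,\qquad\norm\tau_{L^q(U;\bS)}\le C\norm\ell.
\end{equation}
Also by (S2), every state satisfies, after a trivial state is subtracted,
\begin{equation}\label{eq:korn}
\norm u_{W^{1,q}(U)}+\norm\sigma_{L^q(U)}\le C\norm X_{L^q(U)}.
\end{equation}
For null states, the Fourier transform gives
\begin{equation}\label{eq:null}
\norm{Du}_{L^2}+\norm\sigma_{L^2}\le C(n)\norm X_{L^2}.
\end{equation}
Hence the null states in $U$ form a Hilbert space with the norm $\norm X_{L^2(U)}$.

\begin{lemma}\label{lem:cut}
Let $U'\Subset U$ be concentric balls or concentric cubes, $\Gamma=U\setminus\overline{U'}$, and $q\ge2$.
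\begin{enumerate}[(a)]
\item Every state $Z$ in $U'$ with $\norm Z_{L^q(U')}<\infty$ extends to a null state $\hat Z$ in $U$ with $\norm{\hat Z}_{L^q(U)}<\infty$.
\item Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ near $\overline{U'}$, and $\chi=1$ near $\partial U$.
For every state $X=(u,\sigma)$ in $U$ with $\norm X_{L^q(\Gamma)}<\infty$, there is a state $\cC X=(u',\sigma')$ that has the same Cauchy data, vanishes in $U'$, and satisfies
\[
\norm{u'-\chi u}_{W^{1,q}(\Gamma)}+\norm{\sigma'-\chi\sigma}_{L^q(\Gamma)}\le C\big(\norm u_{L^q(\Gamma)}+\norm\sigma_{W^{1,q'}(\Gamma)^*}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z=(u,\sigma)$.
Extend $u$ to a field in $W^{1,q}_0(U)^n$ and remove its divergence by $\cB_\Gamma$.
For $v\in W^{1,q'}(\Gamma)^n$, the number $-\int_{U'}\sigma:e(v)$ does not depend on how $v$ is extended to $U$.
This defines a bounded functional that vanishes on $\cR$.
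We extend $\sigma$ by the field $\tau$ that represents it in \eqref{eq:HB}.

(b) Since $1-\chi\in C_0^\infty(U)$, the function $D\chi\cdot u$ has mean zero, and
\[
\int_U(1-\chi)\sigma:e(v)\,dx=\int_\Gamma\sigma D\chi\cdot v\,dx\quad\text{for }v\in C^\infty(\bR^n)^n.
\]
Thus the right-hand side vanishes on $\cR$.
Represent it by $\tau$ on $\Gamma$ as in \eqref{eq:HB}, and put $u'=\chi u-\cB_\Gamma(D\chi\cdot u)$ and $\sigma'=\chi\sigma+\tau$.
\end{proof}

\subsection{Transfer of work}
The next lemma moves an arbitrary bilinear form, symmetric or not, across a hyperplane.

\begin{lemma}\label{lem:move}
Let $B^+$ and $B^-$ be the two halves of a ball $B$.
Let $\cX$ be a space of states in $B$ of dimension at most $N$ modulo trivial states, and let $F$ be a bilinear form on $\bR^N$.
There are smooth states $Y_c=(w_c,\tau_c)$, compactly supported in $B$ and linear in $c\in\bR^N$, such that
\[
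M_{B^\pm}(X+Y_c,X'+Y_{c'})=M_{B^\pm}(X,X')\pm F(c,c')\quad\text{for all }X,X'\in\cX,
\]
and $\abs{Dw_c}+\abs{\tau_c}\le C(n,N)(\abs F/\abs B)^{1/2}\abs c$.
\end{lemma}

\begin{proof}
By scaling, let $B$ be the unit ball and $B^+=B\cap\{x_1>0\}$.
We may assume $F\ne0$.
Take $\zeta(x_1)$ and $a(x_2,\dots,x_n)\not\equiv0$ smooth with small supports, with $\zeta=1$ near $0$.
With $\phi=x_1\zeta a$ and $\psi=D_2\phi$, define
\[
w=(D_2\psi,-D_1\psi,0,\dots,0),\quad\tau_{11}=D_{22}\phi,\quad\tau_{22}=D_{11}\phi,\quad\tau_{12}=\tau_{21}=-D_{12}\phi,
\]
and let the other entries of $\tau$ be zero.
Then $(w,\tau)$ is a state, and
\[
\int_{B^+}\tau:e(w)\,dx=-\int_{\{x_1=0\}}(D_2a)^2\ne0.
\]
Using $3N$ disjoint translates of this state along the hyperplane and normalizing, we get states $(w^z,\tau^z)$, linear in $z\in\bR^{3N}$, with $\int_{B^+}\tau^z:e(w^{z'})=z\cdot z'$.

The equations $\int_{B^+}\sigma:e(w^z)=\int_{B^+}\tau^z:e(u)=0$ for $(u,\sigma)\in\cX$ impose at most $2N$ conditions on $z$.
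Let $J$ be a linear isometry from $\bR^N$ into their solution space.
Write $F(c,c')=Fc\cdot c'$, and put
\[
Y_c=\big(\abs F^{1/2}w^{Jc},\ \abs F^{-1/2}\tau^{JFc}\big).
\]
This gives the identity on $B^+$.
The identity on $B^-$ follows, since adding null states does not change $M_B$.
\end{proof}

We say that $F$ has been \emph{moved} from $B^-$ to $B^+$.
We use this mostly in a uniform grid or in the dyadic Whitney decomposition $\cW$ of a domain, where touching cubes have side ratio at most $4$; see \cite[Chapter VI]{St}.
Two cubes are \emph{adjacent} if a face of one of them lies in the boundary of the other.
To move a form between adjacent cubes, we use the ball about the center of this common face whose radius is $1/8$ of the side of the face.
These balls are disjoint, so moves across different faces do not interact.

\begin{definition}
Let $q>2$.
For a cube $Q$ put $[X]_Q=\abs Q^{1/2-1/q}\norm X_{L^q(Q)}$, so that $\norm X_{L^2(Q)}\le[X]_Q$.
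A space $\cX$ of states in $Q$ is \emph{$(N,q,A)$-dissipative} if its dimension modulo trivial states is at most $N$, the form $M_Q$ is symmetric on $\cX$, and
\[
[X]_Q^2\le A\,M_Q(X,X)\quad\text{for all }X\in\cX.
\]
\end{definition}

For an $N$-tuple $X=(X_1,\dots,X_N)$ of states, $M_U(X)$ denotes the matrix with entries $M_U(X_k,X_l)$.
Pointwise norms of $N$-tuples are Euclidean in the index $k$.

\section{Proofs of main theorems}\label{sec:proofs}
Theorem \ref{thm:cube} states that an $(N,q,A)$-dissipative space is realized by a viscosity with $K=K(n,N,q,A)$.
We use it through the following lemma.

\begin{lemma}\label{lem:glue}
Let $\cX$ be a space of states in a Lipschitz domain $U$ whose restriction to every $Q\in\cW$ is $(N,q,A)$-dissipative.
Then $\cX$ is realized by a viscosity with $K=K(n,N,q,A)$.
The restrictions of the realizing flows to each $Q\in\cW$ form a finite-dimensional space.
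\end{lemma}

\begin{proof}
Define $\mu$ in each $Q\in\cW$ by Theorem \ref{thm:cube}.
For $X\in\cX$, let $X^Q$ be the $\mu$-flow in $Q$ with the Cauchy data of $X|_Q$.
Then
\[
\norm{X^Q}_{L^2(Q)}^2\le2K\,M_Q(X^Q,X^Q)=2K\,M_Q(X,X)\le2K\norm X_{L^2(Q)}^2.
\]
By \eqref{eq:null}, the series $\sum_Q(X^Q-X)1_Q$ converges to a null state in $U$.
Adding it to $X$ gives a $\mu$-flow that equals $X^Q$ in $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
For $\mu$-flows we have $M_U(X,X')=\int_U\mu\,e(u):e(u')$, so the conditions are necessary.
Conversely, it suffices to realize the span of an $N$-tuple $X$ with $M_U(X)=I$.

Fix $Q_0\in\cW$, and let $h(Q)$ be the length of a shortest chain of adjacent Whitney cubes from $Q_0$ to $Q$.
Give each $Q\ne Q_0$ a parent, namely an adjacent cube with smaller $h$.
Write $P\preceq Q$ if $P$ is $Q$ or a descendant of $Q$.
Since $U$ is Lipschitz, we have $h(Q)\le C(1+\abs{\log\abs Q})$, and $\dist(\cdot,\partial U)^{-1/2}$ is integrable.
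Hence, for $\theta>1$ close to $1$, H\"older's inequality gives
\[
\sum_Q\theta^{h(Q)}[X]_Q^2\le\norm X_{L^q(U)}^2\Big(\sum_Q\theta^{h(Q)q/(q-2)}\abs Q\Big)^{1-2/q}<\infty.
\]
Put $t_Q=\sum_{P\preceq Q}\theta^{h(P)-h(Q)}[X]_P^2$.
Then
\[
[X]_Q^2\le t_Q,\qquad\sum_{P\preceq Q}t_P\le\frac\theta{\theta-1}\,t_Q.
\]
Let $\kappa=(\sum_Qt_Q)^{-1}$ and
\[
F_Q=\sum_{P\preceq Q}\big(\kappa t_PI-M_P(X)\big).
\]
Then $F_{Q_0}=0$ and $\abs{F_Q}\le Ct_Q$, with $C$ independent of $Q$.

For each $Q\ne Q_0$, move $F_Q$ from the parent of $Q$ to $Q$.
Since $\sum t_Q<\infty$, the added states sum to null states in $U$.
The new $N$-tuple $X^*$ satisfies $M_Q(X^*)=\kappa t_QI$ for all $Q\in\cW$.
It also satisfies $[X^*]_Q^2\le Ct_Q$, because $t_P\le t_Q$ for the children $P$ of $Q$.
Lemma \ref{lem:glue}, applied to the span of $X^*$, completes the proof.
\qed

\subsection{Proof of Theorem \ref{thm:finite}}
We show that a finite element method on the Whitney mesh is exact for a suitable viscosity.
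Attaching equilibrated stresses to finite element solutions is a familiar device; see \cite{LL}.
In this proof $q=4$, and all constants depend only on $n$.
Write $P\sim Q$ if the closures of $P,Q\in\cW$ meet, and let $Q^*$ be the union of the cubes $P\sim Q$.

\medskip\noindent\textbf{Step 1.}
Let $\Pi$ be the operator of Lemma \ref{lem:proj}.
It is a bounded projection on $V(U)$ and on $V_0(U)$.
Set
\[
V_\Pi=\Big\{w\in\Pi V(U):\int_Ue(w):e(z)\,dx=0\text{ for all }z\in\Pi V_0(U)\Big\}.
\]
For $g\in V(U)$, subtracting from $\Pi g$ its orthogonal projection onto the closed space $\Pi V_0(U)$ gives $w\in V_\Pi$ with $w-g\in V_0(U)$.

Let $\{S_{P,j}\}_j$ be an orthonormal basis of $\{e(\Pi v)|_P:v\in W^{1,2}(U)^n\}$ in $L^2(P;\bS)$.
It has at most $C$ elements.
By \eqref{eq:proj} and the Hahn--Banach theorem, there are $\bS$-valued fields $\tau_{P,j}$ that vanish outside $P^*$ and satisfy
\[
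\int_U\tau_{P,j}:e(v)\,dx=\int_PS_{P,j}:e(\Pi v)\,dx,\qquad\abs P^{1/4}\norm{\tau_{P,j}}_{L^4}\le C.
\]
For $w\in V_\Pi$, let $\xi_P=\xi_P(w)$ be the coordinate vector of $e(w)|_P$ in this basis, and put $\tau_P(w)=\sum_j\xi_{P,j}\tau_{P,j}$.
The field $\tau=\sum_P\tau_P(w)$ lies in $L^2(U;\bS)$, and
\[
\int_U\tau:e(v)\,dx=\int_Ue(w):e(\Pi v)\,dx=0\quad\text{for }v\in V_0(U).
\]
So (S1) gives a state $X_w=(w,\tau-pI)$ that is linear in $w$.
Since $w=\Pi w$, the estimate \eqref{eq:proj} yields
\begin{equation}\label{eq:Xw}
[X_w]_Q^2\le C\sum_{P\sim Q}\abs{\xi_P}^2.
\end{equation}
In particular, the states $X_w|_Q$ form a space of dimension at most $C$.

\medskip\noindent\textbf{Step 2.}
Let $w,w'\in V_\Pi$ and $\xi'_P=\xi_P(w')$.
The number $b_{PQ}=\int_Q\tau_P(w):e(w')$ is a bilinear form in $(\xi_P,\xi'_Q)$ of norm at most $C$.
Since $\Pi w'=w'$, we have
\[
M_Q(X_w,X_{w'})=\sum_{P\sim Q}b_{PQ},\qquad\sum_{Q\sim P}b_{PQ}=\xi_P\cdot\xi'_P.
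\]
Choose $L=L(n)$ so that any two touching cubes are joined by a chain of adjacent cubes of length at most $L$.
Let $\cN(P)$ be the set of cubes joined to $P$ by such a chain.

We route forms along shortest chains.
For each pair $P\sim Q$, send $b_{PQ}$ from $Q$ to $P$.
For each $P$ and each $Q\in\cN(P)$, send $\xi_P\cdot\xi'_P/\#\cN(P)$ from $P$ to $Q$.
The total form that crosses the face between two adjacent cubes $Q$ and $Q'$ has norm at most $C$.
It involves only the variables $\xi_P,\xi'_P$ with $P\in\cN(Q)\cap\cN(Q')$.
Move it by one application of Lemma \ref{lem:move}, taking for $c$ the vector of these $\xi_P$.

Since $\sum_P\abs{\xi_P}^2<\infty$, the added states sum to a null state.
We obtain states $X^*_w$, linear in $w$ and with the Cauchy data of $X_w$, such that
\[
M_Q(X_w^*,X_{w'}^*)=\sum_{P\in\cN(Q)}\frac{\xi_P\cdot\xi'_P}{\#\cN(P)},\qquad[X_w^*]_Q^2\le C\sum_{P\in\cN(Q)}\abs{\xi_P}^2;
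\]
here we used \eqref{eq:Xw}.
Thus the space $\{X^*_w\}$ is $(C,4,C)$-dissipative on every Whitney cube.
Let $\mu$ be the viscosity given by Lemma \ref{lem:glue}.

Every $\mu$-flow in $U$ has the boundary velocity of some $w\in V_\Pi$.
By uniqueness for the Dirichlet problem, it is the flow that realizes $X_w^*$, up to a constant pressure.
Since $U'$ meets only finitely many Whitney cubes, the theorem follows from the last assertion of Lemma \ref{lem:glue}.
\qed

\subsection{Proof of Theorem \ref{thm:green}}

\subsubsection{Necessity}
Assume (a).
Each $a_k$ is the restriction of some $\cG f$ with $f=0$ outside $B_2$.
This $\cG f$ is a $\mu$-flow in a ball larger than $B_1$, so $a_k$ is a $1$-flow in $W^{1,q_0}(B_1)^n$ by (S3).
Since $\cG$ is self-adjoint, the same argument applies to $b_k$.

For $S\in L^2(\Omega;\bS)$, define $u_S\in V_0(\Omega)$ and a form $g$ by
\[
\int_\Omega\mu\,e(u_S):e(v)\,dx=\int_\Omega S:e(v)\,dx\quad(v\in V_0(\Omega)),\qquad g(S,S')=\int_\Omega e(u_S):S'\,dx.
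\]
The form $g$ is bounded, symmetric and nonnegative.
If $S_i$ vanishes outside $B_i$, then $g(S_1,S_2)$ is the sum in \eqref{eq:normH}.
Indeed, $u_{S_2}=-\cG\dv S_2$ for $S_2\in C_0^\infty(B_2;\bS)$, and the general case follows by density.

Since $H$ has finite rank, $\norm H=g(S_1,S_2)$ for some $S_1,S_2$ of norm one.
With $S=S_1+S_2$, and since $\mu=1$ in $B_1\cup B_2$,
\[
4\norm H\le g(S,S)=2-\int_\Omega\mu\abs{e(u_S)-S}^2\,dx.
\]
Suppose that $\norm H\ge1/2$.
Then $e(u_S)=S$.
Hence $u_S$ is rigid, and therefore zero, in the connected set $\Omega\setminus\overline{B_1\cup B_2}$.
It follows that $u_{S_1}=u_S1_{B_1}$.
This gives $g(S_1,S_2)=0$, a contradiction.

\subsubsection{A filter}

\begin{lemma}\label{lem:filter}
Let $B\Subset W\Subset W'$ be concentric balls.
Let $\mu$ be as in Remark \ref{rem:shell}, with $\mu=1$ in $W$, and let $\cF$ be the finite-dimensional space of restrictions to $W$ of the velocities of $\mu$-flows in $W'$.
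Let $L$ be a linear map from $\cF$ into the $1$-flows in $W^{1,q}(B)^n$, $q>2$, such that
\begin{equation}\label{eq:L}
Lu=u\ \text{ for }u\in\cR,\qquad\norm{e(Lu)}_{L^2(B)}<\norm{e(u)}_{L^2(W)}\ \text{ for }u\notin\cR.
\end{equation}
Then there is a viscosity $\tilde\mu$, equal to $\mu$ outside $W\setminus B$, with the following property.
For every $\mu$-flow $(u,\sigma)$ in $W'$, there is a $\tilde\mu$-flow in $W'$ that equals $(u,\sigma)$ outside $W$ and has velocity $Lu$ in $B$.
\end{lemma}

\begin{proof}
By (S3), after decreasing $q$ we have $\cF\subset W^{1,q}(W)^n$.
Let $u_1,\dots,u_N$ be a basis of a complement of $\cR$ in $\cF$.
Let $X_k$ and $Z_k$ be $1$-flows in $W$ and in $B$ with velocities $u_k$ and $Lu_k$.
Extend $Z_k-X_k|_B$ to a null state in $W$ by Lemma \ref{lem:cut}(a), and add it to $X_k$.
The result $X_k'$ has the Cauchy data of $X_k$ and equals $Z_k$ in $B$.
The matrix
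\[
M_{W\setminus\overline B}(X')=M_W(X)-M_B(Z)
\]
is symmetric, and it is positive definite by \eqref{eq:L}.

Define $\tilde\mu$ in $W\setminus\overline B$ by Theorem \ref{thm:real}.
Then $X_k$ has the same Cauchy data as a $\tilde\mu$-flow $\tilde X_k$ in $W$ that equals $Z_k$ in $B$.
In $W$, every $\mu$-flow of $W'$ is a trivial state plus a combination of the $X_k$.
We replace each $X_k$ by $\tilde X_k$.
\end{proof}

\subsubsection{Sufficiency}
Assume (b).
Fix $\gamma$ with $\norm H<\gamma<1/2$, and put $r=m+2d$.
Choose balls $W_i\Supset B_i$, concentric with $B_i$, with disjoint closures in $\Omega$.

\medskip\noindent\textbf{Step 1.}
We first couple $W_1$ and $W_2$ almost as strongly as possible.
For $1\le k\le r+2d$, choose polynomial $1$-flows $\alpha_k$ in $W_1$ and $\beta_k$ in $W_2$ such that $\{e(\alpha_k)\}$ and $\{e(\beta_k)\}$ are orthonormal in $L^2$.
Gradients of harmonic polynomials will do.
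By Lemma \ref{lem:cut}(a), extend these flows to null states $(\hat\alpha_k,\sigma_k)$ and $(\hat\beta_k,\tau_k)$ in slightly larger disjoint balls, and then by zero.

For $\lambda_\pm>0$, consider in $U=\Omega\setminus\overline{W_1\cup W_2}$ the states
\[
X_k^\pm=\big(\hat\alpha_k\pm\hat\beta_k,\ -\lambda_\pm(\sigma_k\pm\tau_k)\big).
\]
For $v\in V(\Omega)$ we have $\int_U\sigma_k:e(v)=-\int_{W_1}e(\alpha_k):e(v)$, and similarly for $\tau_k$.
Hence the matrix of $M_U$ on these states is diagonal, with entries $2\lambda_\pm$.
Let $\mu$ realize them in $U$ by Theorem \ref{thm:real}, and put $\mu=1$ in $W_1\cup W_2$.

Extend the velocity of the flow that realizes $X_k^\pm$ by $\alpha_k$ in $W_1$ and by $\pm\beta_k$ in $W_2$.
This gives $u_k^\pm\in V_0(\Omega)$ with
\[
\int_\Omega\mu\,e(u_k^\pm):e(v)\,dx=(1+\lambda_\pm)\int_{W_1\cup W_2}e(u^\pm_k):e(v)\,dx\quad\text{for }v\in V_0(\Omega).
\]
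Dividing by $1+\lambda_\pm$ and subtracting the two identities, we obtain
\begin{equation}\label{eq:couple}
g\big(e(\alpha_l)1_{W_1},e(\beta_k)1_{W_2}\big)=\frac12\Big(\frac1{1+\lambda_+}-\frac1{1+\lambda_-}\Big)\delta_{kl}.
\end{equation}
Choose $\lambda_\pm$ so that the diagonal entries exceed $\gamma$.

\medskip\noindent\textbf{Step 2.}
Replace $\mu$ in thin shells $W_i'\setminus\overline{W_i}$ by the viscosities of Theorem \ref{thm:finite}.
The new viscosity satisfies \eqref{eq:K} with a constant that does not depend on the thickness of the shells.
By the energy estimate, the change in $e(u_S)$ is therefore bounded in $L^2(\Omega)$ by a constant times the $L^2$-norm of $e(u_S)$ on the shells.
Take the shells so thin that all singular values of the matrix on the left of \eqref{eq:couple} still exceed $\gamma$.

Let $\cF_i$ be the space in Lemma \ref{lem:filter} for $W_i\Subset W_i'$.
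Since $\cG$ is self-adjoint, the restriction of $G$ to $W_1\times W_2$ now belongs to $\cF_1\otimes\cF_2$.
Write $\cF_i=\cR\oplus\cE_i$, and give $\cE_i$ the norm $\norm{e(\cdot)}_{L^2(W_i)}$.
Accordingly,
\[
G=G_{00}+G_{10}+G_{01}+G_{11}\in(\cR\otimes\cR)\oplus(\cE_1\otimes\cR)\oplus(\cR\otimes\cE_2)\oplus(\cE_1\otimes\cE_2).
\]
Only $G_{11}$ contributes to \eqref{eq:couple}, so $G_{11}$ has at least $r+2d$ singular values larger than $\gamma$.

There are subspaces $\cE_i'\subset\cE_i$ of dimension at most $d$ with $G_{10}\in\cE_1'\otimes\cR$ and $G_{01}\in\cR\otimes\cE_2'$.
Let $\pi_i$ be the orthogonal projection in $\cE_i$ with kernel $\cE_i'$.
The tensor $(\pi_1\otimes\pi_2)G_{11}$ differs from $G_{11}$ by a tensor of rank at most $2d$.
So its singular value decomposition satisfies
\[
(\pi_1\otimes\pi_2)G_{11}=\sum_ks_k\,\alpha_k'\otimes\beta_k',\qquad s_k>\gamma\ \text{ for }k\le r.
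\]

\medskip\noindent\textbf{Step 3.}
We claim that on $B_1\times B_2$
\begin{equation}\label{eq:HG}
H-G_{00}=\sum_{k=1}^r\tilde a_k\otimes\tilde b_k,
\end{equation}
where $\tilde a_k$ and $\tilde b_k$ are $1$-flows in $W^{1,q}$, and for all $c\in\bR^r$
\begin{equation}\label{eq:contr}
\Big\|\sum_kc_ke(\tilde a_k)\Big\|_{L^2(B_1)}^2\le\gamma\abs c^2,\qquad\Big\|\sum_kc_ke(\tilde b_k)\Big\|_{L^2(B_2)}^2\le\gamma\abs c^2.
\end{equation}
To see this, split $H-G_{00}$ into four parts as in Step 2.
The part without rigid factors has at most $m$ nonzero singular values, each at most $\norm H<\gamma$.
In its singular value decomposition, give each factor the square root of the singular value.
The other parts are a sum of at most $2d$ products, each with one rigid factor.
Multiply that factor by a large constant and divide the other factor by it.
This proves the claim.

Define $L_1$ on $\cF_1$ as follows.
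It is the identity on $\cR$, it maps $\alpha_k'$ to $s_k^{-1/2}\tilde a_k$ for $k\le r$, and it vanishes on the orthogonal complement of $\alpha_1',\dots,\alpha_r'$ in $\cE_1$.
Define $L_2$ in the same way with $\beta_k'$ and $\tilde b_k$.
Both maps satisfy \eqref{eq:L}, by \eqref{eq:contr} and $s_k>\gamma$.
Since $L_i=L_i\pi_i$ on $\cE_i$, \eqref{eq:HG} gives
\[
(L_1\otimes L_2)G=G_{00}+\sum_{k\le r}\tilde a_k\otimes\tilde b_k=H.
\]

Apply Lemma \ref{lem:filter} with $L_1$ in $W_1'$.
If $f=0$ outside $W_2$, then $\cG f$ is a flow in $W_1'$, and the solution for the new viscosity equals $L_1\cG f$ in $B_1$.
So the new Green function is $(L_1\otimes I)G$ on $B_1\times W_2$.
Next apply the lemma with $L_2$ in $W_2'$, to forces that vanish outside $B_1$.
By self-adjointness, the final Green function is $(L_1\otimes L_2)G=H$ on $B_1\times B_2$.
The final viscosity equals $1$ in $B_1\cup B_2$, and (a) is proved.
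\qed

\subsection{Proof of Theorem \ref{thm:shield}}
Take a concentric ball $W$ with $B\Subset W\Subset W'=B'$.
Let $\mu_0$ be given by Theorem \ref{thm:finite} in $W'\setminus\overline W$, and let $\mu_0=1$ elsewhere.
Apply Lemma \ref{lem:filter} with a projection $L$ of $\cF$ onto $\cR$, and call the new viscosity $\mu$.

Every $g\in V(\Omega)$ has the boundary values of a $\mu_0$-flow.
By the lemma, it also has the boundary values of a $\mu$-flow that is rigid in $B$.
Such a flow has $e(u)=0$ and $\sigma^\circ=0$ in $B$, so it is a flow for every viscosity that equals $\mu$ outside $B$.
By uniqueness for the Dirichlet problem, none of these viscosities has any other flows.
\qed

\section{Realization of Cauchy data on a cube}\label{sec:cube}
This section uses only Section \ref{sec:aux} and Lemma \ref{lem:truss}.

\subsection{Main result}

\begin{theorem}\label{thm:cube}
Let $N\ge1$, $q>2$, and $A>0$.
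Every $(N,q,A)$-dissipative space of states in a cube is realized by a viscosity that satisfies \eqref{eq:K} with $K=K(n,N,q,A)$.
\end{theorem}

Since $[X]_Q$ is nondecreasing in $q$, we may and do assume in this section that
\begin{equation}\label{eq:q}
2<q<\frac{2n}{n-1}.
\end{equation}

\subsection{Auxiliary results}
The first two lemmas give approximate realizations, with no control of $K$.

\begin{lemma}\label{lem:KV}
Let $Q_2\Subset Q_1$ be concentric cubes.
Let $X=(u,\sigma)$ be an $N$-tuple of states that is smooth near $\overline{Q_1}$ and satisfies $M_{Q_2}(X)=\kappa I$ with $\kappa>0$.
Then there are a viscosity $\mu$ in $Q_1$ and an $N$-tuple $X'=(u',\sigma')$ with the same Cauchy data on $Q_1$ such that
\[
\int_{Q_1}\mu^{-1}\abs{\sigma'^\circ-\mu\,e(u')}^2\,dx\le C\abs{Q_1\setminus Q_2}.
\]
The constant $C$ depends only on $n$, $N$, and a bound for $\abs{Du}+\abs\sigma$ in $Q_1$.
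\end{lemma}

\begin{proof}
Put $\eta=\abs{Q_1\setminus Q_2}$.

\medskip\noindent\textbf{Step 1.}
We replace the tractions on $\partial Q_2$ by point forces.
Divide $\partial Q_2$ into finitely many pieces of diameter at most $h$.
The mean of a bounded vector function lies in the convex hull of its values.
So on each piece there is a finite quadrature rule with positive weights that is exact for the constants and for all functions $\sigma_k\nu\cdot v$ with $v\in\cR+\operatorname{span}\{u_1,\dots,u_N\}$.
Let $\cS$ be the set of all quadrature points, and let $f_k(x)$ be $\sigma_k\nu(x)$ times the weight of $x$.
The functional
\[
\ell_k(v)=\int_{\partial Q_2}\sigma_k\nu\cdot v-\sum_{x\in\cS}f_k(x)\cdot v(x)
\]
vanishes on $\cR$ and on each $u_l$.
Hence $\sum_\cS f_k\cdot\rho=0$ for $\rho\in\cR$, and $\sum_\cS f_k\cdot u_l=\kappa\delta_{kl}$.

The rule on each piece is exact for constant $v$, so the norm of $\ell_k$ on $C^{1/2}$ is $O(h^{1/2})$.
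Fix a cube $Q_3$ with $Q_2\Subset Q_3\Subset Q_1$.
By the embedding $W^{1,2n}\subset C^{1/2}$ and \eqref{eq:HB} in $Q_3\setminus\overline{Q_2}$, for small $h$ we have
\[
\ell_k(v)=\int_{Q_3\setminus Q_2}\tau_k:e(v)\,dx,\qquad\norm\tau_{L^1}\le\eta.
\]
Apply Lemma \ref{lem:truss} in $Q_2$ with $v=u$ on $\cS$.
We obtain nodes, nodal velocities $v$, and rods $E$ with directions $t_E$, tensions $T_E$, and elongations $\epsilon_E$, such that $\sum_E\abs{T_E}\abs{\epsilon_E}\le N\kappa+\eta$.

\medskip\noindent\textbf{Step 2.}
We construct $u'$.
Call a point \emph{special} if it is a node or a crossing of two rods.
On a rod $E=[y,x]$ put
\[
g_E=t_E\cdot v(y)+\zeta_E\,\epsilon_E\in\bR^N,
\]
where $\zeta_E$ is smooth, nondecreasing from $0$ at $y$ to $1$ at $x$, and constant near each special point.
At a crossing of $E$ and $E'$, choose $v$ with $t_E\cdot v=g_E$ and $t_{E'}\cdot v=g_{E'}$.
This is possible because the two rods are not parallel.

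For each special point $z$, let $\chi$ be a standard cut-off function for a small ball about $z$.
Add $\chi(v(z)-u)$ to $u$, and remove the divergence by (S1) in an annulus.
Then $u=v(z)$ near $z$.
If $z\in Q_2$, we take the ball inside $Q_2$.
If $z\in\cS$, then $v(z)=u(z)$.
In this case, scaling and the $W^{2,s}$ bound in (S1) with $s>n$ show that the gradient of the change is bounded by $C\norm{Du}_{L^\infty}$.
We keep the name $u$ for the modified field.

Next we arrange that
\begin{equation}\label{eq:rod}
e(u')=\frac n{n-1}\,g_E'\,(t_E\otimes t_E)^\circ\quad\text{on each rod }E,
\end{equation}
where $g_E'$ is the derivative in the direction $t_E$.
Consider an open segment of $E$ between consecutive special points.
It lies in $Q_2$ and meets no other rod.
Take it on the $x_1$-axis, oriented by $t_E$, and fix and suppress the index $k$.
On the axis, let $a(x_1)=g_E-u^1$, and let $S(x_1)$ be the right-hand side of \eqref{eq:rod} minus $e(u)$.
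Both have compact support in the segment, $\tr S=0$, and $S_{11}=a'$.
The field
\[
w^1=a+2\sum_{j\ge2}S_{1j}x_j,\qquad w^i=\sum_{j\ge2}S_{ij}x_j-S_{1i}'x_i^2\quad(i\ge2)
\]
is divergence free, and $e(w)=S$ on the axis.

Multiply $w$ by a cut-off function of $(x_2,\dots,x_n)$ with small support, and remove the divergence by (S1) in a hollow cylinder around the segment.
When $n=2$ this set has two components.
The divergence has mean zero on each of them, because $w^2=0$ on the axis.
We add these fields to $u$, using disjoint thin cylinders in $Q_2$ that meet no other rod.
The result $u'$ is smooth and divergence free, equals the original $u$ near $\partial Q_1$, and satisfies \eqref{eq:rod}.
Moreover, $\abs{Du'}\le C$ in $Q_1\setminus Q_2$.

\medskip\noindent\textbf{Step 3.}
We construct $\sigma'$ and $\mu$.
Extend $\tau$ by zero, and define the $N$-tuple of measures
\[
\Sigma=\sigma(1-1_{Q_2})+\tau+\sum_ET_E\,(t_E\otimes t_E)\,\mathcal H^1|_E.
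\]
By Step 1 and \eqref{eq:equil}, the difference $\Sigma-\sigma$ is divergence free and compactly supported in $Q_1$.
Since $\abs{(t_E\otimes t_E)^\circ}^2=(n-1)/n$, \eqref{eq:rod} gives
\[
\int_{Q_1}\abs{e(u')}\,d\abs{\Sigma^\circ}\le C\eta+\sum_E\abs{T_E}\abs{\epsilon_E}\le N\kappa+C\eta.
\]
Let $\sigma'$ be $\sigma$ plus a mollification of $\Sigma-\sigma$.
Then $X'=(u',\sigma')$ is smooth and equals $X$ near $\partial Q_1$.
Since $e(u')$ and $\sigma$ are continuous, a fine enough mollification gives
\[
\int_{Q_1}\abs{\sigma'^\circ}\abs{e(u')}\,dx\le N\kappa+C\eta.
\]
On the other hand, $\tr M_{Q_1}(X')=\tr M_{Q_1}(X)\ge N\kappa-C\eta$.
With $\mu=(\abs{\sigma'^\circ}+\delta)/(\abs{e(u')}+\delta)$, expanding the square gives
\[
\int_{Q_1}\mu^{-1}\abs{\sigma'^\circ-\mu\,e(u')}^2\le2\int_{Q_1}(\abs{\sigma'^\circ}+\delta)(\abs{e(u')}+\delta)-2\tr M_{Q_1}(X').
\]
This is at most $C\eta$ for small $\delta>0$.
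\end{proof}

\begin{lemma}\label{lem:approx}
Let $Q'\Subset Q$ be concentric cubes.
Let $X$ be an $N$-tuple of states in $Q$ with $\norm X_{L^q(Q)}<\infty$ and $M_{Q'}(X)=\kappa I$, $\kappa>0$.
For every $\epsilon>0$, there are a viscosity $\mu$ in $Q'$ and an $N$-tuple $\tilde X$ with the same Cauchy data on $Q$, such that each $\tilde X_k$ is a $\mu$-flow in $Q'$ and $\norm{\tilde X-X}_{L^q(Q\setminus Q')}<\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $X$ is smooth near $\overline{Q'}$.
Indeed, dilation and mollification give smooth states $X^j$ that converge to $X$ in $W^{1,q}(Q)\times L^q(Q)$.
Use Lemma \ref{lem:cut}(b) with a cube strictly between $Q'$ and $Q$.
Then $X^j+\cC(X-X^j)$ is smooth in that cube, has the Cauchy data of $X$, and converges to $X$.
The identity $M_{Q'}=\kappa I$ is restored by moving a small matrix across a face of $Q'$.

For small $h$, let $Q_1$ and $Q_2$ be the cubes in $Q'$ whose boundaries are at distance $h$ and $2h$ from $\partial Q'$.
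Constants below do not depend on $h$.
We have $M_{Q_2}(X)=\kappa I+O(h)$.
Apply Lemma \ref{lem:move} in a ball of fixed radius centered on a face of $Q_2$.
It gives a smooth null $N$-tuple $Y$ of size $O(h^{1/2})$ with $M_{Q_2}(X+Y)=\kappa I$.

Modify $X+Y$ in $Q_1$ by Lemma \ref{lem:KV}, call the result $X'=(u',\sigma')$, and put $\mu=1$ outside $Q_1$.
The residual $R=(\sigma'^\circ-\mu\,e(u'))1_{Q'}$ satisfies
\[
\int\mu^{-1}\abs R^2\,dx\le Ch,\qquad\abs R\le C\ \text{ in }Q'\setminus Q_1.
\]
Let $w_k\in V_0(2Q)$ solve $\int\mu\,e(w_k):e(v)=\int R_k:e(v)$ for all $v\in V_0(2Q)$.
Then $\int\mu\abs{e(w)}^2\le Ch$.
By (S1) there are states
\[
Z_k=\big(w_k,\ \mu\,e(w_k)-R_k-p_kI\big)
\]
in $2Q$, and $X_k'+Z_k$ is a $\mu$-flow in $Q'$.

For $x\in Q\setminus Q'$ we have $\mu=1$ in $B_h(x)$.
Sum the $q$-th powers of (S4) over a covering by such balls with bounded overlap.
Since $q>2$, this gives
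\[
\norm Z_{L^q(Q\setminus Q')}\le C\big(h^{n/q-n/2+1/2}+h^{1/q}\big),
\]
which tends to $0$ with $h$ by \eqref{eq:q}.
After subtracting trivial states, \eqref{eq:korn} shows that $Z\to0$ in $W^{1,q}\times L^q$ on $Q\setminus\overline{Q'}$.
Finally, use Lemma \ref{lem:cut}(b) for $Q'\Subset Q$, and take $\tilde X=X'+Z-\cC Z$ with $h$ small.
\end{proof}

The next lemma is the inductive step.
What matters is that $A_0$ does not depend on $A$.

\begin{lemma}\label{lem:step}
There is $A_0=A_0(n,N)$, and for every $A$ there is $K=K(n,N,q,A)$, with the following property.
Let $\cX$ be $(N,q,A)$-dissipative in a cube $Q$.
Then there exist
\begin{enumerate}[(i)]
\item a cube $Q'\subset Q$ with $\abs{Q'}\ge\abs Q/2$, and a partition $\cP$ of $Q\setminus Q'$ into finitely many cubes, up to a null set,
\item a viscosity $\mu$ in $Q'$ that satisfies \eqref{eq:K},
\item a linear map $X\mapsto X^*$ on $\cX$ that preserves Cauchy data,
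\end{enumerate}
such that every $X^*$ is a $\mu$-flow in $Q'$, and the space $\{X^*\}$ is $(N,q,A_0)$-dissipative in each $P\in\cP$.
\end{lemma}

\begin{proof}
The scaling $(u,\sigma)\mapsto(s^{-1}u(s\,\cdot),\sigma(s\,\cdot))$ reduces the lemma to the unit cube.
We take $X^*=X$ for trivial states, and we may assume that the dimension modulo trivial states is exactly $N$.
In this proof $C$ depends only on $n$ and $N$, and $A_0$ is the constant found at the end.

Suppose that for each $j$ there is a space $\cX^j$ for which the conclusion fails with $K=j$.
Choose a basis $X^j$ of $\cX^j$ modulo trivial states with $M_Q(X^j)=I$.
Then $\norm{X^j}_{L^q(Q)}^2\le NA$.
By \eqref{eq:korn}, we may assume that $X^j\rightharpoonup X$ in $W^{1,q}\times L^q$.

The work is continuous under this convergence.
Indeed, $\sigma^j_k:e(u^j_l)=\dv(\sigma_k^ju_l^j)$ converges in distributions and is bounded in $L^{q/2}$, so it converges weakly in $L^{q/2}$.
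In particular, $M_Q(X)=I$.

\medskip\noindent\textbf{Step 1.}
We send energy into a boundary layer.
Divide $Q$ by a fine uniform grid.
Let $\cP$ be the set of grid cubes that touch $\partial Q$, let $Q'$ be the cube formed by the others, and put $\Gamma=Q\setminus\overline{Q'}$.
Choose the grid so that
\[
\abs\Gamma+NA\abs\Gamma^{1-2/q}\le\frac1{2n}.
\]
After passing to a subsequence, the numbers $a_P=\abs P+\lim_j[X^j]_P^2$ exist for $P\in\cP$.
We have $[X]_P^2\le a_P$, and H\"older's inequality gives $\sum_Pa_P\le1/(2n)$.

Give each $P\in\cP$ a parent, namely an adjacent grid cube that touches fewer faces of $Q$.
Starting from $P$, we reach $Q'$ after at most $n$ such steps.
Write $P'\preceq P$ if $P'$ is $P$ or a descendant of $P$, and put $t_P=\sum_{P'\preceq P}a_{P'}$.
Then
\[
a_P\le t_P,\qquad\sum_{P'\preceq P}t_{P'}\le nt_P,\qquad t:=\sum_{P\in\cP}t_P\le\frac12.
\]
Move the matrix $\sum_{P'\preceq P}(t_{P'}I-M_{P'}(X))$, whose norm is at most $Ct_P$, from the parent of $P$ to $P$.
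We obtain $\hat X$ with the Cauchy data of $X$ and
\[
M_P(\hat X)=t_PI,\qquad[\hat X]_P^2\le Ct_P,\qquad M_{Q'}(\hat X)=(1-t)I.
\]
Apply Lemma \ref{lem:approx} to $\hat X$, with $\epsilon$ to be chosen, and let $\tilde X$ and $\mu$ be the result.
They do not depend on $j$.

\medskip\noindent\textbf{Step 2.}
We restore the Cauchy data of $X^j$.
Let
\[
\tilde X^j=\tilde X+\cC(X^j-X),
\]
with $\cC$ from Lemma \ref{lem:cut}(b) for $Q'\Subset Q$.
This $N$-tuple has the Cauchy data of $X^j$ and equals $\tilde X$ in $Q'$.
By the Rellich theorem, the right-hand side of the estimate in Lemma \ref{lem:cut}(b) tends to $0$ for $X^j-X$.
Hence $\cC(X^j-X)\rightharpoonup0$ in $W^{1,q}\times L^q$, and $\limsup_j[\cC(X^j-X)]_P^2\le4a_P$.
It follows that
\[
M_P(\tilde X^j)\to M_P(\tilde X),\qquad[\tilde X^j]_P^2\le Ct_P\ \text{ for small $\epsilon$ and large $j$}.
\]

\medskip\noindent\textbf{Step 3.}
We make the work symmetric in each cube.
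We have
\[
\sum_{P\in\cP}M_P(\tilde X^j)=I-M_{Q'}(\tilde X)=\sum_{P\in\cP}M_P(\tilde X)=:tS.
\]
The matrix $S$ is symmetric, because $\tilde X$ consists of $\mu$-flows in $Q'$.
As $\epsilon\to0$, we have $M_P(\tilde X)\to t_PI$, and so $S\to I$.
Thus the matrices $t_PS-M_P(\tilde X^j)$ have sum zero, and they are as small as we wish if first $\epsilon$ is small and then $j$ is large.

Since $n\ge2$, the family $\cP$ is connected by adjacency.
Moving small matrices along a spanning tree of $\cP$, we change $\tilde X^j$ only inside $\Gamma$ and obtain $X^{j*}$ with
\[
M_P(X^{j*})=t_PS,\qquad S\ge I/2,\qquad[X^{j*}]_P^2\le Ct_P.
\]
So for a fixed small $\epsilon$ and all large $j$, the conclusion holds for $\cX^j$ with $A_0=2C$ and with one and the same viscosity $\mu$.
This contradicts the choice of $\cX^j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cube}}
We may assume $A\ge A_0$.
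Apply Lemma \ref{lem:step} in $Q$, then in each cube of $\cP$, and so on, always with the same $K$.
After $j$ rounds, $\mu$ is defined on an open set $U_j$, where $U_j\subset U_{j+1}$ and $\abs{Q\setminus U_j}\le2^{-j}\abs Q$.
Thus $\mu$ is eventually defined almost everywhere, and it satisfies \eqref{eq:K}.

Each $X\in\cX$ is transformed into states $X^{(j)}$ with the same Cauchy data.
The state $X^{(j)}$ is a $\mu$-flow in $U_j$, and later rounds do not change it there.
On the remaining cubes it belongs to $(N,q,A)$-dissipative spaces.
Adding the estimates on $U_j$ and on these cubes, we get
\[
\norm{X^{(j)}}_{L^2(Q)}^2\le\max(2K,A)\,M_Q(X^{(j)},X^{(j)})=\max(2K,A)\,M_Q(X,X).
\]
By \eqref{eq:null}, a subsequence of $X^{(j)}-X$ converges weakly to a null state $Z$.
For every $j$ we have $X+Z=X^{(j)}$ in $U_j$.
Hence $X+Z$ is a $\mu$-flow in $Q$ with the Cauchy data of $X$.
\qed

\section{Appendix}
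A \emph{rod} is a segment $E=[y,x]$ between two distinct points, called \emph{nodes}.
Its direction is $t_E=(x-y)/\abs{x-y}$.
If each node carries a velocity $v\in(\bR^n)^N$, the \emph{elongation} of $E$ is $\epsilon_E=t_E\cdot(v(x)-v(y))\in\bR^N$.
A load $f$ on a finite set is \emph{balanced} if $\sum f\cdot\rho=0$ for all $\rho\in\cR$.
The following lemma is a version of the synthesis results for spring networks in \cite{CS,GMO,MS}.
We include a proof in the form needed here.

\begin{lemma}\label{lem:truss}
Let $Q$ be a cube, $\cS\subset\partial Q$ a finite set, and $v:\cS\to(\bR^n)^N$.
Let $f_1,\dots,f_N$ be balanced loads on $\cS$ with $\sum_\cS f_k\cdot v_l=\kappa\delta_{kl}$, $\kappa>0$.
For every $\eta>0$, one can add to $\cS$ finitely many nodes in $Q$, extend $v$ to them, and choose rods $E$ with tensions $T_E\in\bR^N$, so that
\begin{equation}\label{eq:equil}
\sum_{E=[y,x]}T_{E,k}\,t_E\cdot(\phi(x)-\phi(y))=\sum_\cS f_k\cdot\phi
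\end{equation}
for every $k$ and every vector field $\phi$ on the nodes, and
\[
\sum_E\abs{T_E}\abs{\epsilon_E}\le N\kappa+\eta.
\]
Moreover, each rod has an endpoint in $Q$ and contains no nodes but its endpoints.
A point that is not a node lies on at most two rods, and these are not parallel.
\end{lemma}

\begin{proof}
Until the last step, different nodes may occupy the same point, and rods may overlap.
We say that rods \emph{carry} a load if the identity \eqref{eq:equil} holds for it, and that $E$ is \emph{stretched} if $\epsilon_E\ne0$.

Let $y_0,\dots,y_n\in Q$ be affinely independent nodes.
A field $\phi$ that elongates none of the rods ending at the $y_j$ is a rigid motion.
By duality, these rods carry every balanced load.
In the same way, the sides of a triangle carry every balanced load on its vertices that lies in its plane.

Fix $k$, and take rods with scalar tensions that carry $f_k$.
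Add a node $z\in Q$ that lies on no line through two nodes, and give all new nodes velocity $0$.
We shall reduce to the case of one stretched rod.

\medskip\noindent\textbf{Step 1.}
For each of the present rods $[b,c]$, add the barycenter $o$ of the triangle $zbc$ as a node.
Put $\lambda_z=\lambda_b=\lambda_c=1$ and $\lambda_o=-3$.
The six rods $[x,y]$ among these four nodes, with tensions $\lambda_x\lambda_y\abs{x-y}$, carry the zero load.
Add the multiple of them that cancels the tension in $[b,c]$, and delete that rod.
Choose $v(o)$ so that $[o,b]$ and $[o,c]$ are not stretched.
Now all stretched rods end at $z$.

\medskip\noindent\textbf{Step 2.}
Define the \emph{pull} of a rod $[z,b]$ with tension $T$ to be $T(b-z)/\abs{b-z}$.
Two rods $[z,b]$ and $[z,c]$ with linearly independent pulls $F$ and $F'$ can be merged as follows.
Subdivide them at new nodes $b'$ and $c'$.
Add a node $o=z+\delta(F+F')$, with $\delta>0$ so small that $o\in Q$ and $o$ is not on the line $b'c'$.
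Replace $[z,b']$ and $[z,c']$ by the rod $[z,o]$ with pull $F+F'$.

This changes the carried load by a balanced load on $b',c',o$ that lies in their plane.
We compensate for it by the sides of the triangle $b'c'o$.
Give $b'$, $c'$, and $o$ a common velocity for which $[b,b']$ and $[c,c']$ are not stretched.
Then $[z,o]$ is the only new rod that can be stretched.

Discard the rods of zero tension, and let $F_1,\dots,F_s$ be the pulls of the rods at $z$.
Their sum is zero, because $z$ has no load.
Choose $F_0\ne0$ so that $F_0+\dots+F_{j-1}$ and $F_j$ are linearly independent for $1\le j\le s$.
This excludes finitely many lines, so it is possible for $n\ge2$.
Add two coincident rods from $z$ to a new node in $Q$, with pulls $F_0$ and $-F_0$.
Merge the rods with pulls $F_0,F_1,\dots,F_s$ in this order.

Only two rods now end at $z$.
Change $v(z)$ so that one of them is not stretched, and call the other one $E$.
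Then \eqref{eq:equil} with $\phi=v_l$, $1\le l\le N$, shows that $\abs{T_E}\abs{\epsilon_E}=\kappa$.

\medskip\noindent\textbf{Step 3.}
Do this for each $k$ with separate new nodes, and regard the tensions of the $k$-th system as multiples of the $k$-th unit vector of $\bR^N$.
Then \eqref{eq:equil} holds, $\sum_E\abs{T_E}\abs{\epsilon_E}=N\kappa$, and each rod has an endpoint in $Q$.

Add $n+1$ further affinely independent nodes in $Q$, with velocity $0$.
Move all nodes in $Q$ slightly, keeping their velocities and the tensions.
The errors in \eqref{eq:equil} are small balanced loads.
They are removed by rods that end at the last $n+1$ nodes.
The tensions of these rods can be taken small, because the map from tensions to loads depends continuously on the positions and has constant rank.
Combining rods with the same endpoints does not increase $\sum\abs{T_E}\abs{\epsilon_E}$.
So this sum is at most $N\kappa+\eta$ if the displacements are small.

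For almost every choice of the positions, the nodes are distinct and no node in $Q$ lies on a line through two other nodes.
Then no rod contains a third node, and two rods that meet at a point other than a node are not parallel and have no common endpoint.
If three rods passed through such a point, an endpoint in $Q$ of the third would lie on a line determined by the other five endpoints.
This too is excluded for almost every choice.
\end{proof}

The last lemma provides a divergence-preserving interpolation operator of the type used by Bernardi--Raugel \cite{BR}.
Recall that $Q^*$ is the union of the Whitney cubes whose closures meet $\overline Q$.

\begin{lemma}\label{lem:proj}
Let $U$ be a Lipschitz domain.
There is a bounded linear operator $\Pi$ on $W^{1,2}(U)^n$ with the following properties.
For each $Q\in\cW$, the fields $\Pi v|_Q$ form a space of dimension at most $C(n)$, and
\begin{equation}\label{eq:proj}
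\abs Q^{-1/4}\norm{e(\Pi v)}_{L^4(Q)}\le C(n)\abs Q^{-3/4}\norm{e(v)}_{L^{4/3}(Q^*)}.
\end{equation}
If $v\in V(U)$, then $\Pi v-v\in V_0(U)$ and $\Pi\Pi v=\Pi v$.
\end{lemma}

\begin{proof}
Let $\phi_P\in C_0^\infty(\frac98P)$ be a Whitney partition of unity.
Then $\phi_P=1$ on $\frac12P$.
Let $\rho_P(v)$ be the orthogonal projection of $v$ onto $\cR$ in $L^2(\frac12P)^n$.
For each common face $F$ of two adjacent cubes, fix a normal $\nu$ and a scaled smooth bump field $b_F$ with $\int_Fb_F\cdot\nu=1$, supported in the ball described after Lemma \ref{lem:move}.
Put
\[
v_1=\sum_P\phi_P\,\rho_P(v),\qquad v_2=v_1+\sum_Fb_F\int_F(v-v_1)\cdot\nu.
\]
With $\Gamma_P=P\setminus\frac12\overline P$, and $c_P$ the mean of $\dv v_2$ over $\Gamma_P$, define
\[
\Pi v=v_2-\sum_P\cB_{\Gamma_P}(\dv v_2-c_P),
\]
where the operators $\cB_{\Gamma_P}$ are rescaled copies of a fixed one.

On $Q$, the field $\Pi v$ is determined by the $\rho_P(v)$ with $P\subset Q^*$ and by the fluxes of $v$ through the faces $F\subset\partial Q$.
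This gives the bound on the dimension.
After scaling $Q$ to unit size, it also gives $\norm{\Pi v}_{W^{1,4}(Q)}\le C\norm v_{W^{1,4/3}(Q^*)}$.
Moreover, $\Pi\rho=\rho$ for $\rho\in\cR$.

The set $Q^*$ consists of boundedly many cubes of comparable size that are connected by adjacency.
So Korn's inequality (S2) holds on $Q^*$ for fields in $W^{1,2}(U)^n$, with a uniform constant after scaling.
Applying the preceding bound to $v-\rho$ for a suitable $\rho\in\cR$, we get \eqref{eq:proj} and
\[
\norm{D(v-\Pi v)}_{L^2(Q)}+\abs Q^{-1/n}\norm{v-\Pi v}_{L^2(Q)}\le C\norm{e(v)}_{L^2(Q^*)}.
\]
Summing the squares over $Q$ shows that $\Pi$ is bounded and that $(v-\Pi v)/\dist(\cdot,\partial U)\in L^2(U)$.
Hence $v-\Pi v\in W^{1,2}_0(U)^n$.

If $\dv v=0$, then $\int_P\dv v_2=\int_{\partial P}v\cdot\nu=0$, and $v_2$ is rigid in $\frac12P$.
So $c_P=0$ and $\dv\Pi v=0$.
Finally, $\Pi v$ has the same projections $\rho_P$ and the same fluxes as $v$, which gives $\Pi\Pi v=\Pi v$.
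\end{proof}

\end{document}
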